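# The Discrete Spectrum of Associated Continuous Dual $q$-Hahn and Associated Askey–Wilson Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The full orthogonality measure is determined for associated Askey–Wilson polynomials, and in particular for associated continuous dual $q$-Hahn polynomials. The mass points are counted exactly by a finite chain of contiguous functions, and two-sided bounds locate each of them. A necessary and sufficient condition is found for their absence at all positive values of the association parameter. A basic analogue of Klein's theorem on the zeros of the hypergeometric series is proved. It shows, in the dual $q$-Hahn case and for Askey–Wilson parameters of one sign, that the mass points move monotonically into the continuous spectrum as the association parameter increases.

## 1. Introduction.

The Askey–Wilson polynomials [2] depend on four parameters $a,b,c,d$, and $d=0$ gives the continuous dual $q$-Hahn polynomials. In the variable $y=2x$ their measure has a density on $[-2,2]$, and a parameter $a>1$ adds masses at the points $aq^k+1/(aq^k)$ with $aq^k>1$. The associated polynomials arise when $n$ is replaced by $n+\gamma$ in the recurrence coefficients. Their weight function was found by Askey and Ismail [1] for $c=d=0$ and by Ismail and Rahman [10] in general. Gupta and Masson [8] rederived it from a minimal solution.

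Gupta, Ismail and Masson [7] treated $d=0$. Their Theorem 2 gives the absolutely continuous component of the measure, but it gives the discrete spectrum only when $\gamma=0$. For general $\gamma$, the results we know of are sufficient conditions for the discrete spectrum to be empty. One such condition is $\gamma>0$ and $|a|,|b|,|c|,|d|<q^{1/2}$; see [10] and [8, Section 4]. Our aim is to determine the discrete spectrum when it is not empty.

Section 2 recalls the minimal solution and derives two contiguous relations for it.

Section 3 gives the whole measure in the positive definite case (Theorem 1). The weight function is that of [7], [10], and the method is the usual scattering theory for Jacobi matrices [6].

The main results are in Sections 4 and 5. In Section 4 we count and locate the mass points and obtain the criterion for their absence (Theorem 2). We use the commutation method [4], together with Hurwitz's idea [9] of forming a Sturm chain from contiguous functions.

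In Section 5 we find the exact number of zeros of the minimal solution as a function of $\gamma>0$. This corresponds to the count made by Klein [11] for the ${}_2F_1$. We deduce that each mass point moves strictly inwards and disappears at a single threshold value of $\gamma$ (Theorem 3). This is proved when $d=0$ or when all four parameters have the same sign. For the other Askey–Wilson sign patterns Theorems 1 and 2 hold, but we leave monotonicity open.

Section 6 restates the results in the parameters of [7] and shows by example that the restriction $\gamma>0$ is needed.

## 2. The minimal solution and contiguous relations.

We fix $0<q<1$ and use the notation of [5] with the base omitted, so that $(x)_n=(x;q)_n$. Put $\sigma=abcd$, $Y(u)=u+u^{-1}$, and

$$
\begin{aligned}
\lambda(t)&=\frac{(1-abt)(1-act)(1-adt)(1-\sigma t/q)}{a(1-\sigma t^2/q)(1-\sigma t^2)},\\
\mu(t)&=\frac{a(1-t)(1-bct/q)(1-bdt/q)(1-cdt/q)}{(1-\sigma t^2/q^2)(1-\sigma t^2/q)},\\
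\beta(t)&=Y(a)-\lambda(t)-\mu(t),\qquad \kappa(t)=\lambda(t/q)\mu(t).
\end{aligned}\tag{2.1}
$$

The functions $\beta$ and $\kappa$ are symmetric in $a,b,c,d$ and remain defined when parameters vanish [2]. They satisfy $\beta(0)=0$ and $\kappa(0)=1$. With $t=q^\gamma$, the monic associated Askey–Wilson polynomials are given by

$$
p_{n+1}-\bigl(y-\beta(tq^n)\bigr)p_n+\kappa(tq^n)p_{n-1}=0,\qquad p_0=1,\quad p_1=y-\beta(t).\tag{2.2}
$$

We always assume that $\sigma t^2q^j\ne1$ for the integers $j\ge-2$, so that no denominator vanishes.

The recurrence [7, (2.1)], with parameters $A,B,C,D$ and variable $z$, is the case

$$
d=0,\quad t=\frac Cq,\quad (a,b,c)=\frac{(AD,\,BD,\,AB)}{2\alpha},\quad y=2\alpha z,\quad \alpha=\tfrac12\sqrt{ABCD/q}.\tag{2.3}
$$

Write $y=Y(\zeta)$ and $\eta=\sigma t/q^2$. For $x$ running through $a,b,c,d$, let $\sigma_x$ be the product of the other three parameters. For $|t|<1$ define

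$$
\Delta(\zeta,t)=\frac{(t)_\infty}{(\eta t)_\infty}\sum_{k=0}^\infty
\frac{(1-\eta\zeta^2q^{2k})(\eta)_k\,t^k}{(q,q\zeta^2)_k\,(\eta\zeta^2q^k)_\infty}
\prod_x(x\zeta)_k\,(\sigma_x\zeta tq^{k-1})_\infty .\tag{2.4}
$$

This is a multiple of ${}_8W_7(\eta\zeta^2;a\zeta,b\zeta,c\zeta,d\zeta,\eta;q,t)$. By [8, Theorem 1 and (2.16)], the sequence
$$\zeta^n\Delta(\zeta,tq^{n+1})\Big/\prod_{j>n}\kappa(tq^j)$$
solves the recurrence in (2.2) and is minimal for $|\zeta|<1$. Vanishing parameters are included by continuity. With $\zeta$ suppressed, the recurrence becomes

$$
\Delta(t)=\bigl(1+\zeta^2-\zeta\beta(t)\bigr)\Delta(qt)-\zeta^2\kappa(qt)\Delta(q^2t).\tag{2.5}
$$

For small $t$, the function (2.4) is analytic in $t$ and in $|\zeta|<q^{-1/2}$, and $\Delta(\zeta,0)=1$. Equation (2.5) continues it analytically to all permitted $t$.

When a power series in $t$ is substituted in (2.5), its $n$th coefficient is multiplied by $(1-q^n)(1-\zeta^2q^n)$ and is otherwise expressed through earlier ones. Hence every power series solution is a constant multiple of $\Delta$ (compare [13, Section 2]).

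Let $a\neq0$, and let a superscript $+$ denote the replacement of $a$ by $aq$. Then

$$
\beta^+(t)=Y(a)-\lambda(t)-\mu(qt),\qquad \kappa^+(t)=\lambda(t)\mu(t).\tag{2.6}
$$

Indeed, this replacement multiplies the Askey–Wilson weight by $a(Y(a)-y)$. At $t=q^n$, (2.6) is therefore the formula for the recurrence coefficients of kernel polynomials [3, Chapter I, §9]. Both sides are rational, so (2.6) holds identically.

Put $H(t)=\Delta(t)-\zeta\mu(t)\Delta(qt)$ and $w=(1-a\zeta)(1-\zeta/a)$. Equation (2.5) can be written as
$$H(t)-\zeta\lambda(t)H(qt)=w\Delta(qt).$$
Inserting this twice in $wH(qt)=w\Delta(qt)-\zeta\mu(qt)\,w\Delta(q^2t)$ gives
$$
H(t)=\bigl(w+\zeta\lambda(t)+\zeta\mu(qt)\bigr)H(qt)-\zeta^2\lambda(qt)\mu(qt)H(q^2t).
$$
By (2.6) this is the equation satisfied by $\Delta^+$. Since $H(0)=1-a\zeta$, uniqueness yields the contiguous relations

$$
\Delta(t)-\zeta\mu(t)\Delta(qt)=(1-a\zeta)\Delta^+(t),\tag{2.7}
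$$

$$
\Delta^+(t)-\zeta\lambda(t)\Delta^+(qt)=(1-\zeta/a)\Delta(qt).\tag{2.8}
$$

## 3. The continued fraction and the full measure.

In this section $a,b,c,d,t$ may be complex. We assume only positive definiteness: $\beta_n=\beta(tq^n)$ is real for $n\ge0$, and $\kappa_n=\kappa(tq^n)>0$ for $n\ge1$.

Let $J=J(t)$ be the Jacobi matrix with diagonal entries $\beta_n$ and off-diagonal entries $\sqrt{\kappa_n}$. Let $\omega$ be its spectral probability measure. The essential spectrum of $J$ is $[-2,2]$. Its eigenvalues are simple and are the mass points of $\omega$.

Write $\Delta_n(\zeta)=\Delta(\zeta,tq^n)$. Then $\Delta_n(0)=1$, and $\Delta_n\to1$ locally uniformly in $|\zeta|<q^{-1/2}$. Two consecutive $\Delta_n$ have no common zero, since by (2.5) all later ones would share it.

For $0<|\zeta|<1$ the vector with entries $f_n=\zeta^n(\kappa_1\cdots\kappa_n)^{1/2}\Delta_{n+1}$ lies in $\ell^2$. By (2.5), $(y-J)f=(\Delta_0/\zeta,0,0,\dots)$. The continued fraction belonging to (2.2) therefore has the value

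$$
S(y)=\int\frac{d\omega(s)}{y-s}=\frac{\zeta\Delta_1(\zeta)}{\Delta_0(\zeta)}.\tag{3.1}
$$

Thus the zeros of $\Delta_0$ in $|\zeta|<1$ are real and simple, and they correspond exactly to the masses outside $[-2,2]$. There are finitely many of them, because $\Delta_0$ is analytic in a larger disc.

Formula (3.1) for $J(tq^n)$ shows that every $\Delta_{n+1}/\Delta_n$ is real for small real $\zeta$. Since $\Delta_n\to1$, each $\Delta_n$ has real Taylor coefficients.

Next let
$$W_n=\zeta\Delta_{n+1}(\zeta)\Delta_n(1/\zeta)-\zeta^{-1}\Delta_{n+1}(1/\zeta)\Delta_n(\zeta).$$
Equation (2.5) gives $W_n=\kappa_{n+1}W_{n+1}$. Hence, near the unit circle,

$$
W_0=K(\zeta-\zeta^{-1}),\qquad
K=\prod_{n\ge1}\kappa_n=\frac{(qt,\sigma t/q,abt,act,adt,bct,bdt,cdt)_\infty}{(\sigma t^2/q,\sigma t^2)_\infty}>0.\tag{3.2}
$$

So $\Delta_0$ can vanish on the circle only at $\pm1$, and only to first order. Since $y\mp2=(1\mp\zeta)^2/\zeta$, formula (3.1) shows that there is no mass at $\pm2$. On $(-2,2)$ the function $S$ has continuous boundary values. Stieltjes inversion gives the density $K\sin\theta/(\pi|\Delta_0(e^{i\theta})|^2)$ at $y=2\cos\theta$.

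Let $N_+$ and $N_-$ be the numbers of masses above $2$ and below $-2$. Changing the signs of $a,b,c,d$ reflects $\omega$ and replaces $\zeta$ by $-\zeta$, so it suffices to study $N_+$.

We denote by $y_0\ge y_1\ge\cdots$ the masses above $2$, followed by infinitely many terms equal to $2$. These are the upper min-max values of $J$. Deleting the first row and column of $J(t)$ produces $J(qt)$, and so

$$
y_{k+1}(t)\le y_k(qt)\le y_k(t).\tag{3.3}
$$

If $\Delta_0(1)=0$, the function $S(y)$ is decreasing and unbounded just to the right of $2$. It therefore tends to $+\infty$ as $y\downarrow2$. Consequently,

$$
\text{if }\Delta_0(1)=0,\text{ then just to the left of }1,\ \Delta_0\text{ has the sign of }\Delta_1(1).\tag{3.4}
$$

We write $V$ for the number of sign changes in a sequence, zeros being omitted.

**Lemma.** *Let $f_0,\dots,f_r$ be functions $\Delta(\cdot,t)$ belonging to positive definite cases, and let $n_j$ be the number of zeros of $f_j$ in $(0,1)$. Suppose that:*

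*(a) $n_j-n_{j+1}\in\{0,1\}$ for $j<r$;*

*(b) $f_r>0$ on $[0,1]$;*

*(c) whenever $f_j(1)=0$, the number $f_{j+1}(1)$ is nonzero and has the sign of $f_j$ just to the left of $1$, and $f_{j-1}(1)f_{j+1}(1)<0$ if $j\ge1$.*

*Then $n_0=V(f_0(1),\dots,f_r(1))$.*

*Proof.* Just to the left of $1$, the sign of $f_j$ is $(-1)^{n_j}$. By (a) and (b) these signs change $n_0$ times. By (c), deleting the terms that vanish at $1$ does not alter the number of changes. ∎

The Lemma applies to $f_j=\Delta_j$ with $r$ large. Condition (a) follows from (3.3), and condition (c) from (3.4) and (2.5). We have thus obtained the following result.

**Theorem 1.** *In the positive definite case, the polynomials (2.2) are orthogonal, with squared norms $\kappa_1\cdots\kappa_n$, for the measure*

$$
\int g\,d\omega=\frac{2K}{\pi}\int_0^\pi\frac{g(2\cos\theta)\sin^2\theta}{|\Delta(e^{i\theta},t)|^2}\,d\theta
+\sum_\zeta g(Y(\zeta))\,\frac{(\zeta-\zeta^{-1})\Delta(\zeta,qt)}{\partial_\zeta\Delta(\zeta,t)}.
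$$

*The sum is over the zeros of $\Delta(\cdot,t)$ in $|\zeta|<1$, which are real, simple and finite in number. The numbers $\Delta(\pm1,tq^n)$ tend to $1$, and*
$$N_\pm=V\bigl(\Delta(\pm1,t),\Delta(\pm1,qt),\Delta(\pm1,q^2t),\dots\bigr).$$

## 4. The number and location of the mass points.

From now on $t>0$, so that $\gamma$ is real, and we assume:

**(H)** *The parameters $a,b,c,d$ are real or occur in conjugate pairs, and none of their six pairwise products lies in $(q,\infty)$.*

The condition on the products is only a normalization. If it fails, a product exceeding $q$ can be formed from two real or two conjugate parameters, say $a$ and $b$. The substitution

$$
(a,b,c,d,t)\longmapsto(q/b,\ q/a,\ c,\ d,\ abt/q)\tag{4.1}
$$

leaves (2.2) unchanged, as one sees by writing (2.1) with $c$ in the role of $a$. It increases $t$. It also permutes the eight numbers $t$, $\sigma t/q^2$, $abt/q,\dots,cdt/q$. Finitely many such steps therefore lead to (H).

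If $\sigma>0$, the parameters split into two pairs with positive products. Hence (H) implies $\sigma\le q^2$. It follows from (2.1) that every $t\in(0,1)$ is a positive definite case. Also $\lambda(t),\mu(t)>0$ for these $t$ if $a>0$.

We first show that

$$
\Delta(\zeta,t)>0\quad\text{if }0<t<1,\ 0<\zeta\le1,\text{ and }x\zeta\le1\text{ for each real parameter }x.\tag{4.2}
$$

As in [10] and [8], we inspect the terms of the series. In (2.4) we have $\eta<1$ and $\prod_x(x\zeta)_k\ge0$. The nonreal $\sigma_x$ occur in conjugate pairs and contribute positive factors.

A positive $\sigma_x$ is the product of a positive parameter and a positive pairwise product. It therefore satisfies $\sigma_x\zeta\le q$, and its factor is positive too. All terms are thus nonnegative and the first is positive, which proves (4.2).

If no parameter exceeds $1$, then (4.2) gives $N_+=0$ for $0<t<1$, and we put $m=0$. Otherwise exactly one parameter exceeds $1$. We call it $a$ and put

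$$
m=\#\{k\ge0:\ aq^k>1\}.
$$

A superscript $(j)$ will denote the replacement of $a$ by $aq^j$. This replacement preserves (H).

Let $a>1$ and $0<t<1$. Define the operator $L$ on $\ell^2$ by
$$(Lf)_n=\sqrt{\lambda(tq^n)}\,f_n-\sqrt{\mu(tq^{n+1})}\,f_{n+1},$$
and let $P$ be the projection onto the zeroth coordinate. From (2.1) and (2.6),

$$
J+\mu(t)P=Y(a)-L^*L,\qquad J^+=Y(a)-LL^*.\tag{4.3}
$$

The kernel of $L^*$ is trivial. The kernel of $L$ is one-dimensional, because a nonzero solution of $Lf=0$ has $f_{n+1}/f_n\to1/a<1$. The operators $L^*L$ and $LL^*$ have the same nonzero eigenvalues. Hence the upper min-max values of $J+\mu(t)P$ are $Y(a),y_0^+,y_1^+,\dots$.

Since $\mu(t)P$ is positive and of rank one, we get, with the convention $y^+_{-1}=Y(a)$,

$$
\max\bigl(y_k^+,\ y_{k-1}^+-\mu(t)\bigr)\le y_k\le y_{k-1}^+\qquad(k\ge0).\tag{4.4}
$$

This can be applied in turn to $a,aq,\dots,aq^{m-1}$. For $k<m$, (4.2) gives $y_0^{(k)}<Y(aq^k)$. Therefore

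$$
Y(aq^k)-\sum_{j=0}^k\mu^{(j)}(t)\ \le\ y_k(t)\ <\ Y(aq^k)\qquad(0\le k<m).\tag{4.5}
$$

Each $\mu^{(j)}(t)$ tends to $0$ as $t\uparrow1$. This is clear unless $j=0$ and $\sigma=q^2$, when the denominator has a simple zero at $t=1$. In that case one of $bc,bd,cd$ equals $q$, so the numerator has at least a double zero.

We now apply the Lemma to $f_j=\Delta^{(j)}(\cdot,t)$ for $0\le j\le m$. Condition (a) follows from (4.4), and condition (b) from (4.2).

To check (c), suppose that $f_j(1)=0$, so that $j<m$. By (2.7),
$$(aq^j-1)f_{j+1}(1)=\mu^{(j)}(t)\,\Delta^{(j)}(1,qt).$$
The right side is nonzero and, by (3.4), has the required sign. If $j\ge1$, then (2.7) and (2.8) at level $j-1$ give
$$\bigl(1-q^{1-j}/a\bigr)f_{j-1}(1)=-\lambda^{(j-1)}(t)\,\mu^{(j-1)}(t)\,\Delta^{(j)}(1,qt).$$
So $f_{j-1}(1)$ has the opposite sign, and (c) holds.

For a positive definite case with $t\ge1$, choose $r$ with $tq^r<1$. Place $\Delta_0,\dots,\Delta_{r-1}$ in front of the chain for $tq^r$. Condition (c) also holds at the junction: if $\Delta_r(1)=0$, the next term has the sign of $\Delta_{r+1}(1)$, and by (2.5) the preceding term has the opposite sign.

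These conclusions are collected in our second theorem.

**Theorem 2.** *Assume (H).*

*(i) For $0<t<1$, the number of masses above $2$ is*
$$N_+=V\bigl(\Delta(1,t),\Delta^{(1)}(1,t),\dots,\Delta^{(m)}(1,t)\bigr)\le m,$$
*and their positions satisfy (4.5). We have $N_+=0$ for $t$ near $0$ and $N_+=m$ for $t$ near $1$.*

*(ii) For any positive definite case with $t>0$, and any integer $r\geq0$ with $tq^r<1$,*
$$N_+=V\bigl(\Delta(1,t),\dots,\Delta(1,tq^r),\Delta^{(1)}(1,tq^r),\dots,\Delta^{(m)}(1,tq^r)\bigr).$$

*(iii) The measure $\omega$ is absolutely continuous for every $\gamma>0$ if and only if all the real parameters lie in $[-1,1]$.*

*The counterparts of (i) and (ii) for the masses below $-2$ follow by changing the signs of $a,b,c,d$.*

## 5. An analogue of Klein's theorem and the thresholds.

Inequality (3.3) compares $\gamma$ with $\gamma+1$ but says nothing about intermediate values. To follow the masses continuously, we count the zeros of $\Delta$ as a function of $t$.

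In this section we assume (H), $a>1$, and either $d=0$ or $b,c,d>0$. By (H), the real parameters other than $a$ are less than $1$. Fix $0<\zeta\le1$ and put

$$
M=\#\{k\ge0:\ a\zeta q^k>1\}.
$$

Then $(a\zeta)_n$ is zero or has the sign $(-1)^{\min(n,M)}$. In Sections 5.1–5.3 we prove:

$$
\Delta(\zeta,\cdot)\text{ has at most }M\text{ zeros in }(0,1),\text{ counted with multiplicity.}\tag{5.1}
$$

Two classical facts are used [12, Part V, Chapter 1].

- *Descartes' rule.* A nonzero real power series converging in $|v|<R$ has no more zeros in $(0,R)$ than its coefficients have sign changes.
- Dividing a power series by $1-\varepsilon v$, with $\varepsilon\ge0$, does not increase the number of sign changes.

We also introduce
$$
G(t)=\frac{(\sigma t^2/q^2)_\infty\,\Delta(\zeta,t)}{(t,\,bct/q,\,bdt/q,\,cdt/q)_\infty}.
$$

### 5.1 The case $d=0$, $bc\ge0$.

When $d=0$, formula (2.4) reduces to

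$$
\Delta(\zeta,t)=(t,Et)_\infty\sum_{k=0}^\infty\frac{c_kt^k}{(Et)_k},\qquad
c_k=\frac{(a\zeta,b\zeta,c\zeta)_k}{(q,q\zeta^2)_k},\quad E=\frac{abc\zeta}q.\tag{5.2}
$$

Expanding $(Etq^k)_\infty/(bct/q)_\infty$ by the $q$-binomial theorem gives

$$
G(t)=\sum_{n=0}^\infty(a\zeta)_n\,t^n\sum_{k=0}^n\frac{(b\zeta,c\zeta)_k\,(bc/q)^{n-k}}{(q,q\zeta^2)_k\,(q)_{n-k}}.\tag{5.3}
$$

The inner sums are positive, and $G$ is analytic in $|t|<1$ because $0\le bc\le q$. Descartes' rule gives (5.1).

### 5.2 The case $d=0$, $bc<0$.

Now $E<0$, and the factor in front of the sum in (5.2) is positive on $(0,1)$. Put $v=t/(1-Et)$, which maps $(0,1)$ onto $(0,v_1)$ with $v_1=1/(1+|E|)$. Then
$$\frac t{1-Etq^j}=\frac v{1-\varepsilon_jv},\qquad \varepsilon_j=|E|(1-q^j)\ge0.$$

The $c_k$ are bounded, and for $|v|<v_1$ these quotients have modulus at most $|v|/(1-|E||v|)<1$. Hence the tails
$$R_k(v)=\sum_{n\ge k}c_n\prod_{j=k}^{n-1}\frac v{1-\varepsilon_jv}$$
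are analytic in $|v|<v_1$.

The Taylor coefficients of $R_M$ have no sign change. Each step $R_k=c_k+vR_{k+1}/(1-\varepsilon_kv)$ adds at most one. The sum in (5.2) is $R_0$, so it has at most $M$ sign changes, and (5.1) follows.

### 5.3 The case $b,c,d>0$.

Here we expand $G$ in a different variable and determine the signs of the coefficients from a contiguous relation. In terms of $G$, (2.7) reads
$$G(t)-a\zeta G(qt)=(1-a\zeta)(1-\sigma t^2/q^2)\,G^+(t).$$

Write $a\zeta=q^\nu$, and assume at first that $\nu$ is not an integer. Define
$$F(\tau)=\tau^\nu G(q^{3/2}\sigma^{-1/2}\tau),\qquad\text{so that}\qquad F^+(\tau)=\tau^{\nu+1}G^+(q\sigma^{-1/2}\tau).$$
Taking $t=q\sigma^{-1/2}\tau$ in the relation above, we obtain

$$
F(q^{-1/2}\tau)-F(q^{1/2}\tau)=(q^{-\nu/2}-q^{\nu/2})(\tau^{-1}-\tau)F^+(\tau).\tag{5.4}
$$

Put $v=\tau/(1+\tau^2)$ and $e_n=\nu(\nu+1)\cdots(\nu+n-1)\,v^{\nu+n}$. Let $e_n^+$ be the same expression with $\nu+1$ in place of $\nu$. Expand, as formal series,
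$$F=\sum_{n\ge0}\varphi_ne_n,\qquad F^+=\sum_{n\ge0}\varphi_n^+e_n^+.$$
We shall show that every $\varphi_n\ge0$.

With $\Theta=\tau\,d/d\tau$, differentiation gives

$$
\Theta e_n=\nu(\tau^{-1}-\tau)e_n^+,\qquad \Theta^2e_n=(\nu+n)^2e_n-4e_{n+2}.\tag{5.5}
$$

Let $h=\log(1/q)$ and $\rho_k=2\pi k/h$. By the product formula for the hyperbolic sine,
$$\Phi(s):=\frac{q^{-s/2}-q^{s/2}}s=h\prod_{k\ge1}\Bigl(1+\frac{s^2}{\rho_k^2}\Bigr).$$

Functions of $\Theta$ act diagonally on the powers $\tau^{\nu+n}$. The left side of (5.4) is $\Theta\,\Phi(\Theta)F$. By (5.5), the right side is $\Phi(\nu)\,\Theta\sum\varphi_n^+e_n$. Since $\nu$ is not an integer, $\Theta$ can be cancelled, and

$$
F=\prod_{k\ge1}\frac{\nu^2+\rho_k^2}{\Theta^2+\rho_k^2}\ \sum_{n\ge0}\varphi_n^+e_n.\tag{5.6}
$$

The product converges coefficientwise in the basis $\tau^{\nu+n}$. It does so in the basis $e_n$ as well, because the change of basis is triangular.

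By (5.5), the equation $(\Theta^2+\rho_k^2)\sum x_ne_n=\sum u_ne_n$ is solved by
$$x_n=\frac{u_n+4x_{n-2}}{(\nu+n)^2+\rho_k^2},\qquad x_{-1}=x_{-2}=0.$$
Each factor in (5.6) is therefore triangular with nonnegative entries in the basis $e_n$. Hence, for every $n$,

$$
\varphi_0^+,\dots,\varphi_n^+\ge0\quad\Longrightarrow\quad\varphi_0,\dots,\varphi_n\ge0.\tag{5.7}
$$

This argument did not use $a>1$, so it applies with $aq^j$ in place of $a$ for every $j$.

Now fix $n$ and let $j\to\infty$. The Taylor coefficients of $G^{(j)}(t)$ tend to those of $G(t)$ at $a=0$. By the symmetry of $\Delta$, this limit function is the series (5.3), with $a$ replaced by $d$, divided by $(bdt/q,cdt/q)_\infty$. All its coefficients are strictly positive.

For large $j$, the first $n+1$ coefficients of $G^{(j)}$ are therefore positive, and $\nu+j>0$. Moreover $\tau=v(1+\tau^2)$ is a power series in $v$ with nonnegative coefficients. For $s>0$ the expansion of $\tau^s=v^s(1-v\tau)^{-s}$ then has nonnegative coefficients too. Thus $\varphi_0^{(j)},\dots,\varphi_n^{(j)}\ge0$, and $j$ applications of (5.7) give $\varphi_n\ge0$.

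We have shown that the coefficient of $v^n$ in $v^{-\nu}F$ is zero or has the sign $(-1)^{\min(n,M)}$. The same holds for integer $\nu$: approach $\zeta$ from below, which keeps $M$ fixed, and use the continuity of the coefficients.

It remains to check convergence. By (H),
$$\sigma=\frac{(ab)(ac)(ad)}{a^2}<q^3.$$
So $0<t<1$ corresponds to $0<\tau<\tau_1=\sigma^{1/2}q^{-3/2}<1$, and hence to $0<v<v_1=\tau_1/(1+\tau_1^2)<\frac12$.

The function $G$ is analytic in $|t|<1$, and $|\tau(v)|\le\tau(|v|)<\tau_1$ for $|v|<v_1$. Therefore $v^{-\nu}F=(1+\tau^2)^\nu G$ is analytic in $|v|<v_1$. Descartes' rule gives (5.1).

### 5.4 The motion of the masses.

The matrix $J(t)$ is norm continuous on $[0,1)$, so each $y_k(t)$ is continuous there. Let $k<m$. By Section 4, $y_k(t)=2$ for small $t$, $y_k(t)<Y(aq^k)$ throughout, and $y_k(t)\to Y(aq^k)$ as $t\uparrow1$.

Take $0<\zeta<1$. Each of $y_0,\dots,y_{M-1}$ takes the value $Y(\zeta)$ at least once. Different $y_k$ do so at different $t$, since the eigenvalues are simple. Every such $t$ is a zero of $\Delta(\zeta,\cdot)$. By (5.1) there are exactly $M$ zeros, all simple, and each of these $y_k$ takes the value $Y(\zeta)$ exactly once.

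Thus $y_k$ takes each value in $(2,Y(aq^k))$ exactly once. If $s<t$ and $y_k(s)>y_k(t)$, an intermediate value would be taken both in $(0,s)$ and in $(s,t)$, which is impossible. Hence there is a $t_k\in(0,1)$ such that $y_k=2$ on $[0,t_k]$ and $y_k$ is strictly increasing on $[t_k,1)$. Letting $t\downarrow t_k$ gives $\Delta(1,t_k)=0$.

If $k+1<m$ and $t>t_{k+1}$, then (3.3) gives $y_k(qt)>2$. Therefore $t_k\le qt_{k+1}$. Equality is excluded, because $\Delta(1,t)$ and $\Delta(1,qt)$ cannot both vanish.

So $t_0,\dots,t_{m-1}$ are distinct zeros of $\Delta(1,\cdot)$. By (5.1) with $\zeta=1$, they are simple and there are no others in $(0,1)$. Writing $t_k=q^{\gamma_k}$, we arrive at the following theorem.

**Theorem 3.** *Assume (H), $a>1$, and either $d=0$ or $b,c,d>0$.*

*(i) For $0<\zeta\le1$, the function $\Delta(\zeta,\cdot)$ has exactly $\#\{k\ge0:a\zeta q^k>1\}$ zeros in $(0,1)$, and all are simple.*

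*(ii) The $m$ positive roots $\gamma_0>\dots>\gamma_{m-1}$ of $\Delta(1,q^\gamma)=0$ satisfy $\gamma_k-\gamma_{k+1}>1$.*

*(iii) For every $\gamma>0$,*
$$N_+=\#\{k:\ \gamma<\gamma_k\}.$$
*As $\gamma$ increases from $0$ to $\gamma_k$, the mass point $y_k$ decreases continuously and strictly from $aq^k+1/(aq^k)$ to $2$. It is absent for all $\gamma\ge\gamma_k$.*

## 6. Associated continuous dual $q$-Hahn polynomials.

We return to the parameters of [7] and to the variable $x=\alpha z=y/2$. Theorem 1, with (2.3) and (5.2), gives the measure for every positive definite choice of $A,B,C,D$.

Suppose now that $A,B,C,D$ are real or occur in conjugate pairs, that $ABCD>0$, and that at least one of them is positive. By symmetry we may take $C$ to be the largest positive one. Then
$$ab=qD/C,\qquad ac=qA/C,\qquad bc=qB/C,$$
so (H) holds. Theorems 2 and 3 therefore apply on both sides of $[-1,1]$. Multiplying $A,B,C,D$ by a common positive factor leaves $a,b,c$ fixed and multiplies $t$ by that factor.

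For positive parameters the result takes the following form.

**Corollary.** *Let $A,B,C,D>0$, labelled so that $B$ is the smallest and $C$ the largest. Keep their ratios fixed and let $C$ vary in $(0,q)$. Put*
$$m=\#\{k\ge0:\ q^{2k+1}AD>BC\}.$$
*There is no mass in $x\le1$. With $a,b,c$ as in (2.3), the function*
$$
(abct/q)_\infty\ {}_3\phi_2\!\left(\begin{matrix}a,\ b,\ c\\ q,\ abct/q\end{matrix};\,t\right)
$$
*has exactly $m$ zeros $t_0<\dots<t_{m-1}$ in $(0,1)$. The number of masses in $x>1$ equals the number of $k$ with $qt_k<C$, and each mass point is a strictly increasing function of $C$. In particular, the measure is absolutely continuous for all $C\in(0,q)$ if and only if $qAD\le BC$.*

*Proof.* The numbers $a,b,c$ are positive, and the largest is $a=\sqrt{qAD/(BC)}$. By (5.2) the displayed function is $\Delta(1,t)/(t)_\infty$. The assertions now follow from Theorems 1–3, together with (4.2) when $m=0$. ∎

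*Note 1.* When $a=q^{-m}$, the series at $\zeta=1$ terminates and the $t_k$ are the roots of a polynomial. For $a=1/q$ and $d=0$, there is a mass above $2$ precisely for those $\gamma>0$ with
$$q^\gamma>\frac{q^2(1-q)}{bc+q(1-b-c)}.$$

*Note 2.* Both the bound $N_+\le m$ and monotonicity can fail for $-1<\gamma<0$. Take $a=1$, $b=c=q$, $d=0$. Then (H) holds, $m=0$, every $t\in(0,1/q)$ is a positive definite case, and
$$\beta(t)-2=(1-qt)\bigl((1+q)t-2\bigr).$$
Hence $y_0(t)\ge\beta(t)>2$ for $2/(1+q)<t<1/q$. On the other hand, $y_0(t)=2$ for $t\le1$. As $t\uparrow1/q$, the matrix $J(t)$ tends in norm to the direct sum of the scalar $2$ and $J(1)$, so $y_0(t)\to2$. A mass point therefore leaves the continuous spectrum and then returns to it. In this range the count is given by Theorem 2(ii).
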